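# A noncompact Chern–Hopf–Thurston inequality for varieties with a large linear representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth quasi-projective complex variety with a local system, over any field, whose monodromy is infinite on every curve and around every point at infinity. We prove that every perverse sheaf on $X$ has nonnegative Euler characteristic. In particular, $(-1)^{\dim X}\chi(X)\ge 0$. This removes the compactness assumption from the theorem of Deng and Wang on the linear Chern–Hopf–Thurston conjecture. It contains the known inequalities for semiabelian varieties and for moduli of abelian varieties.

## 1. Introduction and statement of results

Let $X$ be a smooth connected quasi-projective variety over $\mathbb C$ of dimension $n$. If $X$ is projective and aspherical, the Chern–Hopf–Thurston conjecture predicts that
$$(-1)^n\chi(X)\ge 0. \tag{1.1}$$
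Liu, Maxim and Wang [23] conjectured that then $\chi(X,\mathcal F)\ge0$ for every perverse sheaf $\mathcal F$. Arapura and Wang [2] extended this conjecture to projective varieties with large fundamental group. Deng and Wang [10] proved it when $\pi_1(X)$ has a large linear representation. In this paper we settle the linear case without assuming that $X$ is compact.

Choose a smooth projective compactification $\overline X$ whose boundary $D$ has simple normal crossings, and put $\Omega=\Omega^1_{\overline X}(\log D)$. A bounded algebraically constructible complex $\mathcal F$ on $X$, with coefficients in any field, has a characteristic cycle $CC(\mathcal F)=\sum n_\nu[\Lambda_\nu]$ in $T^*X$. We choose signs so that this cycle is effective when $\mathcal F$ is perverse. The logarithmic index formula [28] (see also [24]) reads
$$\chi(X,\mathcal F)=\sum_\nu n_\nu\,(\overline\Lambda_\nu,\overline X)_{\Omega}. \tag{1.2}$$
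Here $\overline\Lambda_\nu$ is the closure of $\Lambda_\nu$ in the total space of $\Omega$, and $\overline X$ is the zero section.

A *curve in $X$* is a nonconstant morphism $f:C\to X$ from a smooth connected curve. An *end* of it is a point of the smooth completion of $C$ at which $f$ does not extend to a map into $X$. A representation $\rho$ of $\pi_1(X)$ is *large* if $f^*\rho$ has infinite image for every curve. We call it *large at infinity* if its local monodromy has infinite order at every end of every curve.

**(1.3) Theorem.** *Suppose that, for some field $k$, there is a representation $\rho:\pi_1(X)\to GL_r(k)$ which is large and large at infinity. Then $\chi(X,\mathcal F)\ge0$ whenever $CC(\mathcal F)$ is effective. In particular, this holds for every perverse sheaf.*

**(1.4) Corollary.** *For such $X$ the inequality (1.1) holds. More generally, $(-1)^{\dim Z}\chi(Z,\mathrm{Eu}_Z)\ge0$ for every irreducible closed subvariety $Z\subset X$, where $\mathrm{Eu}_Z$ is the local Euler obstruction.*

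Indeed, the characteristic cycle of $(-1)^{\dim Z}\mathrm{Eu}_Z$ is the conormal variety of $Z$.

**(1.5) Corollary.** *If a variety $U$ has an affine quasi-finite morphism to such an $X$, then every perverse sheaf on $U$ has nonnegative Euler characteristic.*

Indeed, direct image under this morphism preserves perversity [5] and the Euler characteristic.

For projective $X$ there are no ends, and Theorem 1.3 is the theorem of [10]. The earlier noncompact results known to us depend on a positivity property of $\Omega$ itself. The case of a torus is due to Gabber and Loeser [16], and that of a semiabelian variety to Franecki and Kapranov [14]. Arapura and Patel [1] treated moduli of curves and of abelian varieties. Semiabelian varieties, and moduli of abelian varieties with level structure, satisfy our hypotheses. Under these hypotheses $\Omega$ need not be nef, and $\rho$ need not be semisimple or have discrete image.

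Neither hypothesis can be omitted. For the first, take $X=\mathbb P^1$. For the second, take an abelian surface with one point removed: it has a large linear representation, but its Euler characteristic is $-1$.

As in [10], we move the zero section by multivalued 1-forms coming from buildings, and treat what remains by Hodge theory as in [2]. The new difficulty is that part of the intersection (1.2) can lie over $D$, with excess dimension. We show that the boundary term vanishes if the forms and the period map are used together. An isotropy argument bounds the number of independent functions of the periods along the boundary (Lemma 4.4), and Bott's vanishing argument then applies (Lemma 3.4).

This gives a geometric criterion, Theorem 4.1. To verify it we quote the existence of pluriharmonic maps to buildings [7] and, in characteristic zero, the nonabelian Hodge theory of [4].

## 2. Multivalued logarithmic forms

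**(2.1) Definition.** A *system of forms* $(Y,H)$ on $X$ consists of a finite, possibly ramified, Galois covering $p:Y\to X$, with $Y$ normal and irreducible, and a finite-dimensional Galois-stable subspace $H\subset H^0(Y,p^*\Omega^1_X)$. We require the elements of $H$ to extend to sections of $p^*\Omega$ on the normalization $\overline Y$ of $\overline X$ in $Y$.

The last condition says that the elementary symmetric functions of the conjugates of each $\eta\in H$ are logarithmic symmetric differentials. So it does not depend on $\overline X$.

An irreducible subvariety $Z\subset X$ is *null* if all forms in $H$ restrict to zero on the smooth part of $p^{-1}(Z)$. The next proposition is the Katzarkov–Eyssidieux construction; see [9], [11].

**(2.2) Proposition.** *There are a semiabelian variety $G$ with Lie algebra $\mathfrak g$, a morphism $a:Y\to G$, and an embedding $H\subset\mathfrak g^*$, such that each $\eta\in H$ is the pullback of the corresponding invariant form. No subvariety of $G$ of positive dimension is annihilated by $H$. The Galois group acts on the variety $G$, and $a$ is equivariant.*

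*Proof.* On an equivariant resolution $\widetilde Y$ of $Y$ the elements of $H$ are logarithmic forms, so they come from the quasi-Albanese variety. Let $G$ be its quotient by the largest connected algebraic subgroup annihilated by $H$.

If $H$ annihilates an irreducible subvariety of $G$, it annihilates the subgroup generated by the differences of its points. Hence this subvariety is a point.

The forms vanish on the fibers of $\widetilde Y\to Y$, because they are sections of the pullback of $\Omega^1_X$. These fibers are connected and $Y$ is normal, so $\widetilde Y\to G$ descends to $Y$. Equivariance follows from the stability of $H$. $\square$

Let $S$ be the quotient of $G$ by the Galois group and $s:X\to S$ the induced map. A subvariety is null if and only if $s$ contracts it to a point. We choose $\overline X$ so that $s$ extends to a morphism $\bar s:\overline X\to\overline S$, with $\overline S$ projective.

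**(2.3) Lemma.** *Let $M$ be a smooth variety and $a:M\to G$ a morphism. For general $\eta\in H$, the zero set of $a^*\eta$ has finite image in $G$.*

*Proof.* Partition $\{(x,\eta):(a^*\eta)(x)=0\}$ into smooth pieces. Let $\eta$ be a regular value of the projection of every piece to $H$. Choose linear coordinates $\eta_i$ on $H$ and local primitives $f_i$ of the corresponding basis of forms.

On each piece $\sum\eta_i\,df_i=0$, hence $\sum d\eta_i\wedge df_i=0$. Contracting with a vector $v$ tangent to the fiber over $\eta$ gives $\sum df_i(v)\,d\eta_i=0$. The $d\eta_i$ are independent, so all $df_i(v)$ vanish. By Proposition 2.2, every component of the fiber maps to a point of $G$. $\square$

Now fix an irreducible conic Lagrangian variety $\Lambda\subset T^*X$. Let $\Lambda_1\subset p^*\Omega$ be a component of the preimage of $\overline\Lambda$ which dominates $\overline\Lambda$. Then $(\Lambda_1,\overline Y)$ is a positive multiple of $(\overline\Lambda,\overline X)$.

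Let $L\to\Lambda_1$ be a resolution on which the preimage $\partial L$ of $D$ has simple normal crossings. Write $\zeta$ for the tautological section of the pullback of $\Omega$. Its image in $\Omega^1_L(\log\partial L)$ is the pullback of the Liouville form, which is zero. Therefore:

**(2.4)** *If a local section $\omega$ of the pullback of $\Omega$ to $L$ satisfies $\omega(\ell)=\zeta(\ell)$, then its image in $\Omega^1_L(\log\partial L)$ vanishes at $\ell$.*

For a section $\eta$ of $p^*\Omega$ put $B_\eta=\{y:\eta(y)\in\Lambda_1\}$. We use the device of [14], which replaces the zero section by the graph of a general invariant form.

**(2.5) Proposition.** *For general $\eta\in H$, the set $\bar s(p(B_\eta))$ is finite.*

*Proof.* Consider a stratum of $L$ given by the vanishing of local boundary coordinates $u_j$, $j\in J$; the set $J$ may be empty. The map from $L$ to the abelian quotient of $G$ is regular. So locally
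$$a=a^0\cdot\prod_{j\in J}\lambda_j(u_j),$$
where $a^0$ is holomorphic and the $\lambda_j$ are cocharacters of $G$, one for each component of $\partial L$.

The residue of $a^*\eta$ along $u_j=0$ is $\langle\eta,d\lambda_j\rangle$. By Proposition 2.2, for general $\eta$ it vanishes only if $\lambda_j$ is trivial. Thus the zeros of the logarithmic form $a^*\eta$ lie on strata along which $a$ is regular, and they are zeros of the restriction of $a^*\eta$ to these strata. By Lemma 2.3 they have finite image in $G$. By (2.4), every point of $B_\eta$ is the image of such a zero. $\square$

## 3. The period map near the boundary

By a *variation* we mean an admissible graded-polarizable variation of real mixed Hodge structure. In this section $V$ is a variation on $X$ with unipotent local monodromy, and $\overline V$ is its Deligne extension.

We use two standard facts [19]. First, the Hodge filtration $F$ extends to $\overline V$, with $\mathrm{Gr}_F\mathrm{Gr}^W\overline V$ locally free. Second, at a point of $D$ the logarithms $N_i$ of the local monodromies have type $(-1,-1)$ for the limit mixed Hodge structure.

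**(3.1) Proposition.** *Let $f:C\to\overline X$ be a morphism from a smooth projective curve, possibly with image in $D$. A line subbundle of $f^*\mathrm{Gr}_F\overline V$ which is killed by the Higgs field in all directions of $f^*\Omega^*$ has degree $\le0$.*

For pure variations this is the negativity of kernels of Higgs fields, due to Zuo [29] and Brunebarbe [8]; see [21] for the formulation on arbitrary curves. In the mixed case, the line bundle maps nontrivially into the kernel of the Higgs field on some $\mathrm{Gr}^W_i$, and the pure case applies.

Let $\Phi$ be the multivalued period map, with values in the variety $\mathrm{Fl}$ of all flags of the appropriate type in a fiber of $V_{\mathbb C}$. Put
$$E=(\mathrm{End}\,\overline V/F^0\mathrm{End}\,\overline V)^*,\qquad d=\operatorname{rank}E=\dim\mathrm{Fl}.$$
Over $X$ this is $\Phi^*T^*\mathrm{Fl}$. The transpose of $d\Phi$ extends to a map $\theta:E\to\Omega$.

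We now construct local frames of $E$, in the spirit of the charts of [20]. On a small polydisc $U$ with $D=\{x_1\cdots x_l=0\}$ we have
$$\Phi(x)=\exp\Big(\sum_{i\le l}\frac{\log x_i}{2\pi\sqrt{-1}}N_i\Big)\psi(x),$$
with $\psi$ holomorphic. The complex span $\mathfrak n$ of the $N_i$ is an abelian Lie algebra of operators of type $(-1,-1)$. It therefore injects into $T_{\psi(0)}\mathrm{Fl}$.

Choose a small submanifold $\Sigma$ through $\psi(0)$ complementary to $\mathfrak n$. Then
$$\mu:\mathfrak n\times\Sigma\to\mathrm{Fl},\qquad \mu(b,\sigma)=\exp(b)\sigma,$$
is a local biholomorphism. After shrinking $U$ we can write $\Phi=\mu(b,\sigma)$, where $\sigma$ and $b-\sum N_i\log x_i/2\pi\sqrt{-1}$ are holomorphic on $U$.

Let $t=(t_1,\dots,t_d)$ be the coordinates of $(b,\sigma)$, taken linear on $\mathfrak n$. Their differentials give a frame of $E$ over all of $U$, which $\theta$ sends to the logarithmic forms $dt_i$. We call such frames *adapted*.

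Suppose that exactly the components of $D$ indexed by $I$ pass through $x\in U$. Let $\mathfrak n_I$ be the span of the $N_i$, $i\in I$. Then $\bar t=(b\bmod\mathfrak n_I,\ \sigma)$ is holomorphic near $x$.

**(3.2) Lemma.** *Near $x$, the transition matrix to any other adapted frame is a holomorphic function of $\bar t$.*

*Proof.* Mark the data of the second frame by primes, and use the same branch of $\Phi$ for both. Then $\mathfrak n_I\subset\mathfrak n\cap\mathfrak n'$. Put $\lambda=\sum_{i\in I}N_i\log x_i/2\pi\sqrt{-1}$. The maps $(b-\lambda,\sigma)$ and $(b'-\lambda,\sigma')$ are holomorphic near $x$, and they are related by a germ $h=\mu'^{-1}\circ\mu$.

The transition matrix is given by the Jacobian of $h$ at $(b-\lambda,\sigma)$. Since $h$ commutes with small translations by $\mathfrak n_I$, its Jacobian is invariant under them. $\square$

We next recall Bott's vanishing argument [6] in the form that we need.

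**(3.3) Lemma.** *Let $M$ be a smooth projective variety of dimension $q\ge1$. Suppose some holomorphic vector bundles on $M$ are given by transition matrices any $q$ entries of which have dependent differentials on their common domain. Then all Chern numbers of these bundles vanish.*

*Proof.* Chern classes in $H^i(M,\Omega^i_M)$ are obtained by cup products and traces from the cocycles $g^{-1}dg$; see [3]. A polynomial of degree $q$ in these classes is thus represented by a cocycle made of $q$-fold wedge products of differentials of entries. This cocycle is zero. $\square$

**(3.4) Lemma.** *Let $E$ be a vector bundle of rank $d\ge1$ on a quasi-projective variety, with a covering by local holomorphic frames. Call the fiber coordinates and the entries of the transition matrices basic functions. Let $W\subset E$ be an irreducible closed subvariety of dimension $d$ on which any $d$ basic functions have dependent differentials. Then the intersection number of $W$ with the zero section is zero along every compact connected component of the intersection.*

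*Proof.* If $W$ lies in the zero section and is compact, the number is $\int_Wc_d(E)$. It vanishes by Lemma 3.3, applied on a resolution.

Otherwise take a projective resolution $\widetilde W\to W$ on which the zero section cuts out a divisor $\Delta=\sum k_i\Delta_i$ with smooth components. By the excess intersection formula [15, §6.3], the number is
$$\sum_i k_i\int_{\Delta_i}c_{d-1}\big(E/\mathcal O(\Delta)\big),$$
summed over the $\Delta_i$ which lie over the given component. These $\Delta_i$ are projective.

Locally $\Delta$ is defined by one of the fiber coordinates, say $u$. So the transition functions of $\mathcal O(\Delta)$ are ratios of basic functions. Let $f_1,\dots,f_{d-1}$ be entries of transition matrices of $E$ or $\mathcal O(\Delta)$. By hypothesis,
$$du\wedge df_1\wedge\dots\wedge df_{d-1}=0\quad\text{on }\widetilde W.$$
Suppose that the $df_j$ were independent on $\Delta_i$. At a general point, the $f_j$ and a reduced equation $x$ of $\Delta_i$ would be coordinates, with $u=x^{k_i}\cdot(\text{unit})$. This contradicts the last formula.

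For $d=1$ the same argument shows that $\Delta$ is empty. For $d>1$, Lemma 3.3 applies to each $\Delta_i$. $\square$

## 4. A positivity criterion

**(4.1) Theorem.** *Let $(Y,H)$ be a system of forms on $X$, and let $V$ be a variation on $X$ with quasi-unipotent local monodromy. Suppose that:*

*(a) the period map of $V$ is generically immersive on every null subvariety;*

*(b) at every end of every curve in $Y$, either some form in $H$ has nonzero residue, or the local monodromy of $V$ has infinite order.*

*Then $\chi(X,\mathcal F)\ge0$ whenever $CC(\mathcal F)$ is effective.*

*Proof.* The hypotheses are preserved by finite étale coverings, and $\chi$ is multiplied by the degree. Passing to a neat subgroup of the monodromy group, we may assume that the local monodromy is unipotent. By (1.2), it suffices to show that $(\Lambda_1,\overline Y)\ge0$, in the notation of Section 2. We keep the letter $E$ for the pullbacks of $E$.

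*Localization.* Choose $\eta_0\in H$ as in Proposition 2.5. Choose an affine open set $S_0\subset\overline S$ containing $\bar s(p(B_{\eta_0}))$, and a closed embedding of $S_0$ with coordinates $s_1,\dots,s_M$. Let $\overline Y_0\subset\overline Y$ be the preimage of $S_0$. From now on we work over $\overline Y_0$.

Put $A=H\oplus\mathbb C^M$ and $m=d+\dim A$. We regard $(\eta,c)\in A$ as the section $\eta+\sum c_i\,ds_i$ of $p^*\Omega$.

The number $(\Lambda_1,\overline Y)$ is the intersection number of $\Lambda_1$ with the graph of $\eta_0$. It is concentrated on the compact set $B_{\eta_0}\subset\overline Y_0$. Fix a relatively compact neighborhood of this set. For $\eta\in A$ close to $\eta_0$, the set $B_\eta$ misses the boundary of the neighborhood, and the intersection number inside it is unchanged. So it suffices to prove the following.

**(4.2)** *For general $\eta\in A$, the intersection number of $\Lambda_1$ with the graph of $\eta$ is nonnegative along every compact connected component $B$ of $B_\eta$.*

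*Decomposition.* Consider the pullback of $E\oplus A$ to $\Lambda_1$. On its total space, with fiber variables $(v,\eta)$, we have the section $\zeta-\theta(v)-\eta$ of a bundle of rank $n$. Its zero scheme is
$$\Lambda'=\{(y,v,\eta):\theta(v)+\eta(y)\in\Lambda_1\}\subset E\oplus A.$$
All its components have dimension at least $m$. It carries a localized top Chern class $\mathbf z\in CH_m(\Lambda')$; see [15, §14.1].

Let $\iota_\eta$ be the section $y\mapsto(y,0,\eta)$ of $E\oplus A$. Gysin maps commute [15, §6.4], so the number in (4.2) is the degree of the part of $\iota_\eta^!\mathbf z$ supported on $B$.

Let $Z\subset Y\cap\overline Y_0$ be an irreducible subvariety. At a general point $y$ of $Z$ the map
$$T_yZ\to(E_y\oplus A)^*$$
is injective. Indeed, the common kernel of the $ds_i$ is the tangent space to a fiber of $s\circ p|_Z$, and (a) applies to the components of these fibers. So the annihilators of the spaces $T_yZ$ form a vector bundle over an open subset of $Z$. Its closure $N_Z\subset E\oplus A$ is irreducible of dimension $m$.

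Now take a component of $\Lambda'$ which does not lie over $D$, and let $Z$ be the closure of its image in $Y\cap\overline Y_0$. The Liouville form vanishes on every subvariety of $\Lambda$. Hence, at a general point of this component, $\theta(v)+\eta$ annihilates $T_yZ$. The component is therefore contained in $N_Z$, and by dimension it equals $N_Z$.

Components of the expected dimension have positive multiplicity [15, §7.1]. We obtain
$$\mathbf z=\sum_Z m_Z[N_Z]+\beta,\qquad m_Z>0, \tag{4.3}$$
where $\beta$ is supported on the part $\Lambda'_\partial$ of $\Lambda'$ over $D$.

*The terms $N_Z$.* Take a projective birational modification $\widetilde Z$ of the closure of $Z$ in $\overline Y_0$, on which the spaces $T_yZ$ extend to a subbundle $\mathcal T\subset(E\oplus A)^*$. The total space of $\mathcal T^\perp$ maps properly and birationally onto $N_Z$. So $\iota_\eta^![N_Z]$ is the direct image of the localized top Chern class of the section of $\mathcal T^*$ defined by $\eta$.

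By Griffiths transversality, $\mathcal T$ lies in $\mathrm{Gr}_F^{-1}\mathrm{End}\,\overline V\oplus A^*$. The components of a Higgs field commute, so the projection of $\mathcal T$ to the first summand is killed by the Higgs field of $\mathrm{End}\,\overline V$. Both statements hold generically, hence everywhere on $\widetilde Z$. The second summand is a trivial bundle.

By Proposition 3.1, a line subbundle of the pullback of $\mathcal T$ to a complete curve has degree $\le0$. Thus $\mathcal T^*$ is nef on the preimage of $B$, which is projective. The localized Chern class is the intersection of a cone in $\mathcal T^*$ with the zero section. Its degree over $B$ is nonnegative by the Fulton–Lazarsfeld theorem [22, §8.2].

*The term $\beta$.* Partition $\Lambda'_\partial$ into finitely many smooth irreducible pieces, each lying over a single open stratum of $D$. Near a point of a piece, choose an adapted frame of $E$, with fiber coordinates $\xi=(\xi_1,\dots,\xi_d)$.

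**(4.4) Lemma.** *On every piece, the map $(\bar t,\xi,\eta)$ has rank at most $m-1$.*

*Proof.* It is enough to check this at general points. Choose a smooth subvariety $W'$ of the preimage of the piece in $L\times_{\overline Y}(E\oplus A)$, on which $\zeta=\theta(v)+\eta$. We may assume that $W'$ dominates the piece, maps submersively to it, and lies over one open stratum $L_J=\{u_j=0,\ j\in J\}$ of $\partial L$. Here $J\neq\emptyset$.

Let $f$ be an $A^*$-valued local primitive of the forms in $A$. On $L$ we have
$$t=t^0+\sum_{j\in J}n_j\log u_j,\qquad f=f^0+\sum_{j\in J}r_j\log u_j,$$
with $t^0,f^0$ holomorphic, $n_j\in\mathfrak n_I$ and $r_j\in A^*$. The local monodromy of $V$ around $u_j=0$ is $\exp(2\pi\sqrt{-1}\,n_j)$, and $r_j$ is the vector of residues. Applying (b) to a curve transversal to $u_j=0$, we get $(n_j,r_j)\ne0$.

At a point of $W'$, apply (2.4) to $\sum\xi_i\,dt_i+\eta$, with $\xi$ and $\eta$ held fixed. Its residues and its restriction to $L_J$ vanish at that point. Thus, on $W'$,
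$$\langle\xi,n_j\rangle+\langle\eta,r_j\rangle=0,\qquad\langle\xi,dt^0\rangle+\langle\eta,df^0\rangle=0 .$$
Fix $j\in J$. These equations say that the map
$$W'\times\mathbb C\to T^*(\mathbb C^d\times A^*),\qquad(w,c)\mapsto(t^0+cn_j,\ f^0+cr_j;\ \xi,\eta),$$
pulls the Liouville form back to zero. The image of its differential is therefore isotropic, and has dimension at most $m$.

This image contains the nonzero vector $(n_j,r_j;0,0)$. The map $(\bar t,\xi,\eta)$ is obtained by forgetting the second entry and reducing the first modulo $\mathfrak n_I$. That projection kills this vector, so the rank is at most $m-1$. $\square$

Take $\eta\in A$ to be a regular value of the projection of every piece to $A$. By Lemma 4.4, the map $(\bar t,\xi)$ has rank at most $d-1$ at every point of the fiber of every piece over $\eta$.

If $d=0$, these fibers are empty. If $d\ge1$, then $\iota^!_\eta\beta$ is the intersection of the zero section of $E$ with a $d$-dimensional cycle supported on the fiber of $\Lambda'_\partial$ over $\eta$. Let $W$ be a component of that cycle. A dense open subset of $W$ lies in one piece. There, by Lemma 3.2, all basic functions of the adapted frames are functions of $(\bar t,\xi)$. So any $d$ of them are dependent on $W$, and Lemma 3.4 shows that $W$ contributes zero along $B$.

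Thus in (4.3) each $N_Z$ contributes a nonnegative number and $\beta$ contributes zero. This proves (4.2) and the theorem. $\square$

## 5. Proof of Theorem 1.3 in positive characteristic

Given a system of forms, choose an orthonormal basis $\eta_i$ of $H$ for a Galois-invariant Hermitian product. Then $\sum|\eta_i|^2$ descends to a continuous semi-metric on $X$. We use it to define the *$H$-length* of a path.

**(5.1) Proposition.** *Let $K$ be a non-archimedean local field and $\tau:\pi_1(X)\to GL_r(K)$ a representation. There is a system of forms with the following property. If $\gamma$ is freely homotopic to loops of arbitrarily small $H$-length, then the eigenvalues of $\tau(\gamma)$ are units.*

*Proof.* We may extend $K$ and replace $\tau$ by its semisimplification. We may also pass to a finite étale covering: a system of forms on it gives one on $X$ by Galois closure, and $\gamma$ may be replaced by a power. So assume that the Zariski closure of the image is connected and reductive. It suffices to treat its characters and its adjoint group separately.

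For a character $\kappa$, the class $\log|\kappa\circ\tau|\in H^1(X,\mathbb R)$ is represented by the real part of a logarithmic 1-form. We include this form in $H$.

For the adjoint group we use the main results of [7]; see also [9]. A Zariski dense representation in a semisimple group over $K$ admits an equivariant, locally Lipschitz, pluriharmonic map $u$ from the universal covering of $X$ to the Bruhat–Tits building. Outside a set of measure zero, $u$ locally takes values in an apartment. The $(1,0)$-parts of the differentials of its root coordinates are the branches of a multivalued logarithmic form, so they span a system of forms.

It follows that $|du|^2\le C\sum|\eta_i|^2$ almost everywhere. The right side is continuous, so the same bound holds for lengths of paths. Hence $\tau(\gamma)$ has translation length zero in the building. It then fixes a point and generates a bounded subgroup of the adjoint group. $\square$

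**(5.2) Lemma.** *There is one system of forms such that the following holds for every non-archimedean local field $K$ and every $\tau:\pi_1(X)\to GL_r(K)$. The eigenvalues of $\tau(\gamma)$ are units whenever*

*(i) $\gamma$ is a loop in the smooth part of a null subvariety, or*

*(ii) $\gamma$ is a loop around an end of a curve in $Y$ at which all forms in $H$ have zero residue.*

*Proof.* For each $\tau$ choose a system as in Proposition 5.1, with associated map $s_\tau:X\to S_\tau$. The intersection of all the closed subsets $X\times_{S_\tau}X$ of $X\times X$ equals the intersection of finitely many of them.

Every loop around an end is conjugate to an element of one of finitely many local fundamental groups $\mathbb Z^I$, one for each connected component of each open stratum of $D$. The elements of $\mathbb Z^I$ on which $\tau$ has unit eigenvalues form a saturated subgroup. So the intersection of these subgroups over all $\tau$ is also attained by finitely many $\tau$.

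Take the compositum of the coverings and the sum of the spaces of forms for all the $\tau$ selected in this way. A null subvariety is contracted by the selected $s_\tau$, hence by every $s_\tau$. Its loops then have length zero for every system, which gives (i).

In case (ii), the forms are holomorphic at the end, so small loops have small length. The selected $\tau$ therefore have unit eigenvalues on $\gamma$, and hence all $\tau$ do. $\square$

Suppose now that $k$ has positive characteristic, and take the system of Lemma 5.2. We may assume that $k$ is finitely generated. Let $\gamma$ be as in (i) or (ii).

By Tits' lemma [27, Lemma 4.1], an element of infinite multiplicative order in a finitely generated field has absolute value $\ne1$ under some embedding in a local field. In positive characteristic this local field is non-archimedean. Hence the eigenvalues of $\rho(\gamma)$ are roots of unity, and $\rho(\gamma)$ has finite order.

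Since $\rho$ is large at infinity, there are no ends as in (ii). A finitely generated linear torsion group is finite, so largeness of $\rho$ shows that all null subvarieties are points. Theorem 4.1 applies with $V$ trivial.

## 6. Proof of Theorem 1.3 in characteristic zero

We may take $k=\mathbb C$. Let $R$ be the reduced affine variety $\mathrm{Hom}(\pi_1(X),GL_r)$, defined over $\mathbb Q$. We use the following results of Bakker, Brunebarbe and Tsimerman [4], which extend work of Mochizuki [25] and of Eyssidieux and Simpson [13].

**(6.1) Theorem.** *(a) Every irreducible component of $R_{\mathbb C}$ contains the monodromy $v$ of a polarizable complex variation of Hodge structure with quasi-unipotent local monodromy.*

*(b) For such $v$, the tautological local systems over $\mathcal O_{R,v}/\mathfrak m_v^j$, $j\ge1$, underlie a projective system of admissible graded-polarizable complex variations of mixed Hodge structure, beginning with $v$.*

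Taking the reduced structure in (b) is harmless. The nilradical of the completed local ring is preserved by all algebra automorphisms, so it is a mixed Hodge substructure.

Choose one point $v$ on each component, and let $V_j$ be the direct sum of the corresponding local systems in (b). We show that for large $j$ the real variation $V_j\oplus\overline{V_j}$, together with the system of Lemma 5.2, satisfies the hypotheses of Theorem 4.1. The argument follows the construction of Shafarevich morphisms in [4], [12]. Since $R$ is reduced and the points $v$ meet all its components,
$$\mathbb C[R]\longrightarrow\prod_v\widehat{\mathcal O}_{R,v}\quad\text{is injective.} \tag{6.2}$$

*Hypothesis (b).* Choose $e\ge1$ so that $e\mathbb Z^I$ acts unipotently on $V_1$ for each local fundamental group $\mathbb Z^I$. It then acts unipotently on every $V_j$. The kernels of these actions are saturated subgroups of $e\mathbb Z^I$ and decrease with $j$, so they stabilize.

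By (6.2), an element of the stable kernel is trivial under $\rho$. Since $\rho$ is large at infinity, $V_j$ has infinite local monodromy at every end once $j$ is large.

*Hypothesis (a).* The kernels of the differentials of the period maps of the $V_j$ form a decreasing sequence of Zariski closed subsets of $TX$. Let $\mathcal K$ be its stable value.

Suppose that some null subvariety $Z$ satisfies $\mathcal K\cap T_zZ\ne0$ at a general point, and hence at every smooth point. Choose $Z$ of least dimension and replace it by its smooth part. Minimality has the following consequence.

**(6.3)** *On a connected finite étale covering of $Z$, a holomorphic map with algebraic fibers whose differential kills $\mathcal K\cap TZ$ is constant.*

Otherwise a general fiber would give a smaller null subvariety with the same property.

Put $\Gamma=\pi_1(Z)$. For $\gamma\in\Gamma$, the coefficients of the characteristic polynomial of $\gamma$ are regular functions on $R$. By Lemma 5.2 they take integral values on $R(\overline{\mathbb Q}_l)$ for every prime $l$. So they are constant on each component of $R_{\mathbb C}$, and their values are algebraic integers.

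Thus the image of every element of $\Gamma$ in $\mathrm{Mat}_r(\mathbb Q[R])$ is integral over $\mathbb Z$. The group $\Gamma$ is finitely generated. By Shirshov's theorem [26], the image $\mathcal A$ of $\mathbb Z[\Gamma]$ in this matrix ring is a finitely generated abelian group.

The restriction of $\rho$ to $\Gamma$ factors through $\mathcal A$. By (6.2), the finite-dimensional algebra $\mathcal A_{\mathbb C}$ acts faithfully on $V_j$ for large $j$. Fix such a $j$, large enough that the kernel of the differential of its period map is $\mathcal K$.

The restriction of $V_1$ to $Z$ is semisimple, being a polarizable variation. It has the same simple constituents as $V_j$. So $\mathcal A_{\mathbb C}$ acts on $V_1$ with kernel its radical, which is defined over $\mathbb Q$. Hence the monodromy of $V_1$ on $Z$ is discrete.

Pass to a finite étale covering on which this monodromy is torsion-free. By Griffiths' theorem [17, §9], the period map of $V_1$, with values in the quotient by the monodromy, extends to a proper holomorphic map on a partial compactification. Its fibers are therefore algebraic, and by (6.3) it is constant. The monodromy of $V_1$ on $Z$ is then relatively compact as well as discrete, so it is finite.

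Replace $Z$ by a finite étale covering on which this monodromy is trivial. Now $V_j$ is a unipotent variation on $Z$. The Zariski closure $\mathcal U$ of its monodromy is a unipotent subgroup of $\mathcal A_{\mathbb C}^\times$. It is defined over $\mathbb Q$, and the monodromy lies in its rational points. Let $\mathfrak u$ be its Lie algebra.

By the theorem of Hain and Zucker [18], the monodromy of a unipotent variation is a morphism of mixed Hodge structures, and its period map is induced by the higher Albanese map. In particular,
$$H_1(Z,\mathbb C)\to\mathfrak u^{\mathrm{ab}}=\mathfrak u/[\mathfrak u,\mathfrak u]$$
is a surjection of mixed Hodge structures. It is defined over $\mathbb Q$, so it determines a quotient $G_Z$ of the quasi-Albanese variety of $Z$, with Lie algebra $\mathfrak u^{\mathrm{ab}}/F^0$.

The period map of $V_j$ takes values in $\mathcal U/F^0\mathcal U$, and its projection to $\mathfrak u^{\mathrm{ab}}/F^0$ lifts the morphism $Z\to G_Z$. So the differential of this morphism kills $\mathcal K\cap TZ$. By (6.3) the morphism is constant. Hence $G_Z$ is trivial, $\mathfrak u^{\mathrm{ab}}=0$, and $\mathcal U$ is trivial.

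It follows that $\rho$ has finite image on $\pi_1(Z)$. Since $\dim Z>0$, this contradicts largeness. So (a) holds, and Theorem 4.1 completes the proof of Theorem 1.3. $\square$
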